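\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Superdiffusion and Extended States\\ in a Two-Dimensional Random Band Matrix Model}
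\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct unitary and Hermitian random band matrices on $\Z^2$ for which two-dimensional
localization fails. The band width is fixed, the entries are local functions of i.i.d.\ variables,
and there is no mean drift. Every site carries an independent unitary scatterer. If the scatterers
are Haar distributed, the spectrum is almost surely purely absolutely continuous. For any law of the
scatterers, the mean square displacement is asymptotic to a positive multiple of $t^{4/3}$ as
$t\to\infty$, and we identify the limiting profile of the wave packet. The construction requires
some matrix elements in the band to vanish. It does not settle the localization conjecture for
Hermitian band matrices with independent, nondegenerate entries.
\end{abstract}

\section{Introduction}

According to the scaling theory of localization \cite{AALR}, short-range disorder in two dimensions
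leaves no room for a metal, unless there is spin-orbit coupling. When time reversal symmetry is
broken, the accepted exceptions have a topological origin that can be seen on large scales: a net
current, a boundary, or an isolated quantum Hall transition. Apart from these, one expects that a
wave packet spreads at most diffusively and eventually stops.

Random band matrices are a standard testing ground for this picture. Erd\H{o}s and Knowles \cite{EK}
derived diffusion for a matrix of band width $W$ in $d$ dimensions on time scales $t\ll W^{d/3}$,
with a limiting profile that is a mixture of heat kernels. Much more is now known. In one dimension
the transition at $W\sim\sqrt{L}$, where $L$ is the size of the system, has been established from
both sides \cite{YY,ER,Dr}. For $d\geq 2$, delocalization holds when $W$ is any power of $L$
\cite{DYYY2,DYYY3}, and Lai and Yang \cite{LY} obtained exponential lower bounds on the localization
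length for $d=2$.

For the Anderson model with uniformly distributed potential, two recent preprints treat the infinite
lattice at fixed disorder. One establishes absolutely continuous spectrum at weak disorder for
$d\geq3$ \cite{O1}. The other establishes pure point spectrum at every disorder for $d=2$ \cite{O2}.
The planar argument rests on a comparison of Dirichlet energies, obtained by averaging a
\emph{symmetric} scattering matrix over independent, nearly uniform phases. The symmetry of that
matrix is time reversal invariance. It is natural to ask whether this symmetry is needed, or whether
independent random phases and short-range independence already rule out extended states in the plane.

The cleanest setting for the question is that of unitary band matrices, such as the
Chalker--Coddington network \cite{CC} and random quantum walks, where the phases can be exactly
uniform. Localization is known for such models in perturbative regimes \cite{ABJ1,Jo}. In the other
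direction, a unitary operator on a line with nonzero flow, or index \cite{Ki,GNVW}, has absolutely
continuous spectrum \cite{ABJ2}. In the plane this mechanism has been used along boundaries and
interfaces, and in systems with a net current.

The main result of this paper is that the same mechanism can occupy the whole bulk of a homogeneous
planar system with finite-range disorder and no net current. We define a unitary band matrix $U$ on
$\Z^2$ from independent signs and independent Haar unitaries. Its law is invariant under a transitive
group of lattice isometries that contains reflections, and under multiplication by independent
phases. Nevertheless its spectrum is purely absolutely continuous, and a wave packet spreads over
distances of order $t^{2/3}$. The same holds for the Hermitian band matrix $H=U+U^*$. So neither the
absence of extended states nor a diffusive upper bound follows from short-range independence and
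random phases alone. We are not aware of an earlier example of this kind.

The geometric ingredient is not new. It is the lattice-filling curve that T\'oth and Werner \cite{TW}
associated with coalescing random walks, whose scaling limit is their true self-repelling motion; see
also \cite{NR}. The Ray--Knight method that we use to analyse it is due to T\'oth \cite{To}, and the
limit law was computed by Dumaz and T\'oth \cite{DT}. The spectral argument is a version of the index
principle cited above, combined with spectral averaging. What is new is the use of this curve as a
hidden chiral channel, and the consequences for planar quantum transport. We give complete proofs.
Two recent classical results are related in spirit. Zerner \cite{Ze} uses one-ended trees to build
planar graphs with infinite mirror trajectories. Bou-Rabee and Peres \cite{BP} prove transience of
the randomly oriented Manhattan lattice, where the disorder is constant along entire lines.

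Our result falls short of the main open problem in this area, which is to prove localization in two
dimensions for the Hermitian ensemble of \cite{EK}. The model below contains impenetrable walls, and
the proofs depend on them; see Section~\ref{sec:leaks}. The example shows that any proof of the
conjecture must use the nondegeneracy of the entries.

\section{The Setup}\label{sec:setup}

Call a point $(x,y)\in\Z^2$ \emph{even} or \emph{odd} according to the parity of $x+y$. The dominoes
$[x,x+1]\times[y-1,y+1]$, with $(x,y)$ even, tile the plane. To each of them attach an independent
fair sign $\xi_{x,y}=\pm1$, and draw in it two parallel segments of slope $\xi_{x,y}$:
\begin{equation}\label{walls}
\text{from } (x,y) \text{ to } (x+1,\,y+\xi_{x,y}),\qquad
\text{from } (x+1,y) \text{ to } (x,\,y-\xi_{x,y}).
\end{equation}
We call these segments \emph{walls}. Every unit square contains exactly one wall, as a diagonal. The
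walls cut each strip $[x,x+1]\times\R$ into parallelograms and triangles of area one, which we call
\emph{tiles}.

A \emph{site} is an element $u=(x,y)\in\Z^2$, which we identify with the vertical segment
$I_u=\{x\}\times[y,y+1]$. The sites with a given $x$ form \emph{column} $x$. We let $I_u$ be crossed
from left to right if $x+y$ is odd, and from right to left if $x+y$ is even. The boundary of a tile
contains exactly two sites, one entrance and one exit. Hence the map $\pi$ that sends the entrance of
each tile to its exit is a permutation of $\Z^2$. Explicitly, if $x+y$ is odd then
\begin{subequations}\label{table}
\begin{equation}\label{tableodd}
\pi(u)-u=\begin{cases}
(1,1) & \text{if } \xi_{x,y+1}=1,\\
(0,-1) & \text{if } \xi_{x,y+1}=-1,\ \xi_{x,y-1}=1,\\
(1,-1) & \text{if } \xi_{x,y+1}=\xi_{x,y-1}=-1,
\end{cases}
\end{equation}
and if $x+y$ is even then
\begin{equation}
\pi(u)-u=\begin{cases}
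(-1,1) & \text{if } \xi_{x-1,y+1}=-1,\\
(0,-1) & \text{if } \xi_{x-1,y+1}=1,\ \xi_{x-1,y-1}=-1,\\
(-1,-1) & \text{if } \xi_{x-1,y+1}=\xi_{x-1,y-1}=1.
\end{cases}
\end{equation}
\end{subequations}

Fix integers $p>q\geq0$, and set
\[
N:=p+q,\qquad v:=\frac{p-q}{N}.
\]
On $\ell^2(\Z^2)\otimes\C^N$ define the unitary operator $S$ by
\[
S(\delta_u\otimes e_j):=\begin{cases}\delta_{\pi(u)}\otimes e_j & \text{if } j\leq p,\\
\delta_{\pi^{-1}(u)}\otimes e_j & \text{if } j>p.\end{cases}
\]
Let $(A_u)_{u\in\Z^2}$ be i.i.d.\ unitary $N\times N$ matrices, independent of the signs. We call
them \emph{scatterers}, and write $A=\bigoplus_u A_u$. The matrices that we study are
\begin{equation}\label{model}
U:=AS,\qquad H:=U+U^*.
\end{equation}
Their $N\times N$ blocks $U_{uw}$ and $H_{uw}$ vanish if $|u-w|_\infty>1$, and each block depends
only on the signs and scatterers within a bounded distance of $u$. The main case is that of Haar
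distributed $A_u$ and $q\geq1$. Then the particle is strongly backscattered at every site, and the
law of $U$ is unchanged when each row is multiplied by an arbitrary phase.

We record two symmetries. Let $\mathcal G$ be the group generated by the translations by even points
and by the glide reflection
\[
\theta(x,y):=(-x,\,y+1).
\]
It acts freely and transitively on the sites. It maps dominoes to dominoes and respects the crossing
directions, so it preserves the laws of $\pi$, $U$ and $H$. The reflection $(x,y)\mapsto(x,-1-y)$ of
the sites maps the law of $\pi$ to that of $\pi^{-1}$. Finally, by \eqref{table}, the mean of
$\pi(u)-u$ is $(3/4,0)$ for odd sites and $(-3/4,0)$ for even sites. There is thus no net drift.

Constants $C,c>0$ may change from line to line, and never depend on time.

\section{Scaling and results}

We treat the two evolutions together. Let $\cU$ denote either $U$ or $\ee^{-\ii H/2}$. For $t\in\N$
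define the averaged transition probability
\[
\varrho(t,u):=\frac1N\,\E\,\big\|(\cU^t)_{u0}\big\|_{\mathrm{HS}}^2 .
\]
It satisfies $\sum_u\varrho(t,u)=1$.

The limiting profile involves the Airy function. Let $-a_1>-a_2>\cdots$ be the zeros of $\Ai'$, and
let $\kappa:=-\Ai'(0)/\Ai(0)$. We denote by $\fm$ the symmetric probability measure on $\R$ with even
moments
\begin{equation}\label{moments}
\int X^j\,\fm(\dd X)=\frac{2\kappa^2\,j!}{\Gamma(1+2j/3)}\sum_{k\geq1}a_k^{-4-j}\qquad(j=0,2,4,\dots).
\end{equation}
These moments determine $\fm$, and its existence is part of Proposition~\ref{prop:curve}. Up to a
change of scale, $\fm$ is the one-time marginal of the true self-repelling motion \cite{DT}.

Our first result identifies the long-time behaviour. All parameters of the model are fixed, and only
the time tends to infinity.

\begin{theorem}[Superdiffusion]\label{thm:dyn}
Let the scatterers have an arbitrary law. There is a probability measure $\nu$ on $[-1,1]$,
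satisfying $\int|\lambda|\,\nu(\dd\lambda)\geq v/2$, such that
\begin{equation}\label{main}
\lim_{t\to\infty}\sum_{u\in\Z^2}\varrho(t,u)\,\varphi\Big(\frac{u}{t^{2/3}}\Big)
=\int\nu(\dd\lambda)\int\fm(\dd X)\,\varphi\big(|\lambda|^{2/3}X,\,0\big)
\end{equation}
for every continuous function $\varphi$ on $\R^2$ of at most polynomial growth.
\end{theorem}

Taking $\varphi(u)=|u|^2$ and using Jensen's inequality gives the mean square displacement.

\begin{corollary}
We have
\[
\lim_{t\to\infty}t^{-4/3}\sum_u|u|^2\varrho(t,u)=c_*\int|\lambda|^{4/3}\,\nu(\dd\lambda)
\geq c_*\Big(\frac v2\Big)^{4/3},
\]
where $c_*:=4\kappa^2\,\Gamma(7/3)^{-1}\sum_k a_k^{-6}$. The lower bound does not depend on the law of
the scatterers.
\end{corollary}

\begin{remark}
Formula \eqref{main} has the same structure as the limit found in \cite{EK}, with $\fm$ in place of
the heat kernel. There, the mixing variable is the fraction of time not lost to backtracking. Here,
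$\lambda$ is the asymptotic velocity along a curve. If $q=0$, then $\nu=\delta_1$ for $\cU=U$, and
$\nu$ is the arcsine law for $\cU=\ee^{-\ii H/2}$.
\end{remark}

Our second result concerns the spectral type.

\begin{theorem}[Delocalization]\label{thm:ac}
\begin{enumerate}
\item For almost every configuration of signs, and for every choice of the scatterers, the
absolutely continuous spectrum of $U$ is the whole unit circle, with multiplicity at least $p-q$.
\item If the scatterers are Haar distributed, then almost surely $U$ has purely absolutely continuous
spectrum. In this case $H$ has purely absolutely continuous spectrum, equal to $[-2,2]$.
\end{enumerate}
\end{theorem}

\section{Main ideas of the proof}

The walls that join even points form a system of coalescing random walks running to the right. The
walls that join odd points form the dual system, running to the left. Each system is a single tree,
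and the orbit of $\pi$ is the curve that passes between the two trees. This curve visits every site
exactly once. Although it is a global object, each of its steps is decided by two signs, and so the
matrix $U$ has finite-range dependence.

If the sites are listed in the order in which the curve visits them, $U$ becomes a one-dimensional
operator with $p$ channels moving forward and $q$ channels moving backward. No choice of scatterers
can remove the excess of $p-q$ forward channels. This excess cannot be detected by averaging in the
plane, since neighbouring strands of the curve run in opposite directions.

The excess has two consequences. First, a trace identity shows that the particle advances
ballistically along the curve (Section~\ref{sec:along}). The curve needs about $r^{3/2}$ steps to
travel a distance $r$, because it has to fill the area between two random walks of length $r$
(Sections~\ref{sec:local} and~\ref{sec:profile}). Together these facts give the exponent $2/3$.
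Second, the matrix of return amplitudes to a site has rank at most $2q<N$. Some flux must therefore
escape at every energy, and this forces absolutely continuous spectrum (Section~\ref{sec:ac}).

\section{The path expansion}\label{sec:path}

By \eqref{walls}, each even point is the left end of exactly one wall, and each odd point is the
right end of exactly one wall. Following the walls from an even point gives a \emph{forward path}
$F$, and following them from an odd point gives a \emph{backward path} $B$:
\begin{equation}\label{FB}
F(z+1)=F(z)+\xi_{z,F(z)},\qquad B(z)=B(z+1)-\xi_{z,B(z+1)}.
\end{equation}
Each such path is a simple random walk. Throughout, $Z$ denotes the random walk with steps $-2,0,2$
taken with probabilities $\frac14,\frac12,\frac14$. The difference of two forward paths, or of two
backward paths, is a copy of $Z$ stopped at zero. In particular, the two paths almost surely meet.

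For a site $u=(x,y)$, let $F_u$ be the forward path from the even endpoint of $I_u$, and let $B_u$ be
the backward path from its odd endpoint. Define the height function
\[
\Lambda_u(z):=\begin{cases}B_u(z)&\text{if } z<x,\\ y+1&\text{if } z=x,\\ F_u(z)&\text{if } z>x.\end{cases}
\]
For $n\geq0$, let $\ell_n(z)$ be the number of $m\in\{0,\dots,n-1\}$ such that $\pi^m(u)$ lies in
column $z$.

\begin{lemma}\label{lem:height}
For every configuration of signs, every site $u$ and every $n\geq0$,
\begin{equation}\label{height}
\Lambda_u-\Lambda_{\pi^n(u)}=\ell_n .
\end{equation}
In particular, $\pi$ has no periodic orbit.
\end{lemma}

\begin{proof}
It suffices to consider $n=1$. By applying $\theta$ we may assume that $x+y$ is odd, so that
$F_u(x)=y+1$ and $B_u(x)=y$. Put $u'=\pi(u)$.

In the first and third cases of \eqref{tableodd}, the upper endpoint of $I_{u'}$ is the even point
$(x+1,F_u(x+1))$. By \eqref{FB}, the backward path from the lower endpoint steps to $(x,y)$.

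In the second case, the upper endpoint of $I_{u'}$ is the odd point $(x,y)$. The forward path from
the lower endpoint steps to $(x+1,y)$, and $F_u(x+1)=y$.

In all three cases, $\Lambda_{u'}(x)=y=\Lambda_u(x)-1$, and $\Lambda_{u'}$ agrees with $\Lambda_u$
away from $x$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Almost surely, $\pi$ has a single orbit.
\end{lemma}

\begin{proof}
Let $u=(x,y)$ and $w=(x,y-1)$. Consider the paths that start at the points $(x,y+1)$ and $(x,y-1)$.
They are forward paths if $x+y$ is odd, and backward paths otherwise. Almost surely they meet, and
together with $I_u\cup I_w$ they enclose a bounded region. The orbit of $u$ enters this region through
$I_u$. It crosses no wall and is not periodic, so it has to leave through $I_w$. Hence each column is
contained in one orbit. By \eqref{tableodd}, almost surely each column contains a site that is mapped
to the next column.
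\end{proof}

Write
\[
\gamma_n=(x_n,y_n):=\pi^n(0)\qquad(n\in\Z).
\]
By Lemmas~\ref{lem:height} and~\ref{lem:orbit}, the map $n\mapsto\gamma_n$ is almost surely a
bijection from $\Z$ to $\Z^2$. It identifies $U$ with an operator on $\ell^2(\Z)\otimes\C^N$, which we
again write as $U=AS$. Now $S$ shifts the first $p$ components by $+1$ and the other $q$ components by
$-1$, and the scatterer at $n$ is $A_{\gamma_n}$. Conditionally on the signs, these scatterers are
i.i.d.\ with the original law. The one-dimensional operator is therefore independent of the curve.

Let $\mathsf p_t(n):=N^{-1}\E\|(\cU^t)_{n0}\|_{\mathrm{HS}}^2$ be the transition probability of the
one-dimensional operator. We have proved the following exact expansion.

\begin{lemma}\label{lem:expansion}
For all $t$ and $u$,
\[
\varrho(t,u)=\sum_{n\in\Z}\mathsf p_t(n)\,\P(\gamma_n=u).
\]
\end{lemma}

\section{Motion along the curve}\label{sec:along}

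In this section all operators act on $\ell^2(\Z)\otimes\C^N$.

\begin{proposition}\label{prop:along}
Under $\mathsf p_t$, the law of $n/t$ converges weakly to a probability measure $\nu$ on $[-1,1]$
with $\int|\lambda|\,\nu(\dd\lambda)\geq v/2$. Moreover,
\begin{equation}\label{expmom}
\sup_{t\geq1}\sum_n\mathsf p_t(n)\,\ee^{|n|/t}<\infty .
\end{equation}
\end{proposition}

\begin{proof}
Consider the essentially bounded random operators $Y$ that are covariant under shifts of the
scatterers. They form a von Neumann algebra with the normalized trace $\tau(Y):=N^{-1}\E\tr Y_{00}$.
We write $\|Y\|_2:=\tau(Y^*Y)^{1/2}$. This norm is invariant under multiplication by unitaries of the
algebra on either side.

\emph{Step 1: the velocity operator.} Let $\sX$ be multiplication by $n$. Let $\Sigma$ be the diagonal
matrix with $p$ entries equal to $1$ followed by $q$ entries equal to $-1$, so that $\tau(\Sigma)=v$.
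Since $A$ commutes with $\sX$,
\[
[\sX,U]=U\Sigma,\qquad \ee^{b\sX}U\ee^{-b\sX}=U\ee^{b\Sigma}\qquad(b\in\C).
\]
For both choices of $\cU$, it follows that $\cU_b:=\ee^{b\sX}\cU\ee^{-b\sX}$ is an entire function of
$b$. In operator norm, with deterministic constants,
\begin{equation}\label{Ub}
\cU_b=\cU\big(1+b\cK+O(|b|^2)\big)\qquad(|b|\leq1).
\end{equation}
Here $\cK=\Sigma$ if $\cU=U$. If $\cU=\ee^{-\ii H/2}$, then
\[
\cK=\int_0^1\ee^{\ii sH/2}K\ee^{-\ii sH/2}\,\dd s,\qquad
K:=\frac\ii2[H,\sX]=\frac1{2\ii}\big(U\Sigma-\Sigma U^*\big).
\]
In both cases $\cK$ is self-adjoint and $\|\cK\|\leq1$. Taking $b=\pm1/t$ gives
\[
\sum_n\mathsf p_t(n)\,\ee^{2bn}\leq(1+C/t)^{2t},
\]
which proves \eqref{expmom}.

\emph{Step 2: convergence.} By the mean ergodic theorem, the averages
\[
V_m:=\frac1m\sum_{s=0}^{m-1}\cU^{-s}\cK\,\cU^s
\]
converge in $\|\cdot\|_2$ to an operator $V$. It is self-adjoint, commutes with $\cU$, and satisfies
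$\|V\|\leq1$. Let $\nu$ be its spectral measure with respect to $\tau$.

Fix $a\in\R$ and $m\in\N$, and put $b=\ii a/t$. Then $\cU_b$ is unitary. For large $t$, \eqref{Ub}
gives $\cU_b^m=\cU^m\big(1+bmV_m+O(m^2|b|^2)\big)$, and hence
\[
\big\|\cU_b^m-\cU^m\ee^{bmV}\big\|_2\leq m|b|\,\|V_m-V\|_2+Cm^2|b|^2 .
\]
We split the $t$ factors of $\cU_b^t$ into groups of $m$ and telescope. The remaining group has fewer
than $m$ factors and contributes $O(m|b|)$. Thus
\[
\limsup_{t\to\infty}\big\|\cU_b^t-\cU^t\ee^{\ii aV}\big\|_2\leq|a|\,\|V_m-V\|_2 .
\]
Letting $m\to\infty$, we obtain
\[
\sum_n\mathsf p_t(n)\,\ee^{\ii an/t}=\tau\big(\cU^{-t}\cU_b^t\big)\longrightarrow\tau\big(\ee^{\ii aV}\big).
\]
This is the asserted weak convergence.

\emph{Step 3: the velocity does not vanish.} If $\cU=U$, then $\tau(V)=\tau(\Sigma)=v$, and we are
done. Suppose that $\cU=\ee^{-\ii H/2}$. The operator $Q:=(U-U^*)/(2\ii)$ commutes with $H$, so
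\[
\tau(VQ)=\tau(KQ)=\frac12\tau(\Sigma)-\frac12\re\tau(\Sigma U^2).
\]
The commutator $[\sX,U^2]=U\Sigma U+U^2\Sigma$ has vanishing diagonal blocks, and so
$\tau(\Sigma U^2)=0$. Since $\|Q\|\leq1$, we conclude that $\tau(|V|)\geq\tau(VQ)=v/2$.
\end{proof}

\section{Local times of the curve}\label{sec:local}

Fix a starting site $u$ in column $0$, and write $\pi^n(u)=(x_n,y_n)$. We allow both parities of $u$.
Then every statement about positive columns also holds for negative columns, by the symmetry $\theta$.
Likewise, every statement about positive times also holds for negative times, by the reflection of
Section~\ref{sec:setup}.

\subsection{A Ray--Knight description}

Let $z\geq1$ and $k\geq0$, and consider the site $w:=(z,\,\Lambda_u(z)-1-k)$. It satisfies
$\Lambda_w(z)=\Lambda_u(z)-k$. By Lemma~\ref{lem:orbit}, $w=\pi^T(u)$ for some $T\in\Z$. If $T$ were
negative, then \eqref{height}, applied to the orbit of $w$, would give $\Lambda_w(z)>\Lambda_u(z)$.
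Hence $T\geq0$ and $\ell_T(z)=k$. In other words, $T=:T_{z,k}$ is the time of the $(k+1)$-th visit to
column $z$.

Define
\begin{align*}
\Delta^+(x)&:=F_u(x)-F_w(x)&&(x\geq z),\\
\Delta(x)&:=F_u(x)-B_w(x)&&(0\leq x\leq z),\\
\Delta^-(x)&:=B_u(x)-B_w(x)&&(x\leq0).
\end{align*}
Summing \eqref{height} over all columns yields
\begin{equation}\label{area}
T_{z,k}=\sum_{x>z}\Delta^+(x)+k+\sum_{x=0}^{z-1}\Delta(x)+\sum_{x<0}\Delta^-(x)+\epsilon_u,
\end{equation}
where $\epsilon_u\in\{0,1\}$ depends only on the parity of $u$.

\begin{lemma}\label{lem:RK}
\begin{enumerate}
\item The process $\Delta^+$ is a copy of $Z$ started at $2\lceil k/2\rceil$ and stopped at zero. It is
independent of $(\Delta,\Delta^-)$.
\item Read from $x=z$ down to $x=0$, the process $\Delta$ is a copy of $|Z|$ started at
$2\lfloor k/2\rfloor+1$.
\item Conditionally on $\Delta$, and read from $x=0$ downwards, the process $\Delta^-$ is a copy of $Z$
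stopped at zero. Its starting point is $\Delta(0)+B_u(0)-F_u(0)=\Delta(0)\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The site $w$ and the process $\Delta$ are determined by the signs $\xi_{x,\cdot}$ with $0\leq x<z$.
Given these signs, the paths that define $\Delta^+$ use the signs with $x\geq z$, and the paths that
define $\Delta^-$ use the signs with $x<0$. The starting points are read off from the parities of the
endpoints of $I_u$ and $I_w$. This proves the first and third claims.

For the second claim, let $\zeta_x:=\xi_{x,F_u(x)}$ be the increments of $F_u$. They are independent
fair signs. Conditionally on $F_u$, the signs that do not lie on $F_u$ are still independent and
fair. By \eqref{FB},
\[
\Delta(x)=\Delta(x+1)-\zeta_x+\xi_{x,B_w(x+1)} .
\]
The last sign lies on $F_u$ exactly when $\Delta(x+1)=\zeta_x$, and it then equals $\zeta_x$.
Otherwise it is a fresh sign. So from an odd value at least $3$, the process $\Delta$ moves like $Z$.
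From the value $1$, it moves to $3$ with probability $\frac14$ and stays at $1$ otherwise. These are
the transition probabilities of $|Z|$ when $Z$ starts at an odd integer.
\end{proof}

\subsection{Moment bounds}

\begin{lemma}\label{lem:mom}
For every $r\geq1$ there is a constant $C_r$ such that, for all $m,n\in\Z$,
\begin{equation}\label{mom}
\E|x_{m+n}-x_m|^r\leq C_r|n|^{2r/3},\qquad \E|y_n-y_0|^r\leq C_r|n|^{r/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $n\geq1$. Put $b:=\lceil n^{2/3}\rceil$, and let $\eta_1,\eta_2,\dots$ be the steps of
$Z$. There is a $c>0$, independent of $b$, such that
\[
\P\Big(\sum_{i=1}^b i\,\eta_i>b^{3/2}\Big)\geq c .
\]
Indeed, this probability is positive for each $b\geq1$, and it has a positive limit by the central
limit theorem. By the symmetry of the steps, it follows that for every starting point of $Z$,
\[
\P\Big(\sum_{i=1}^b|Z_i|>n\Big)\geq\P\Big(\Big|\sum_{i=1}^bZ_i\Big|>b^{3/2}\Big)\geq c .
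\]
If $x_n\geq jb$ for an integer $j\geq1$, then $T_{jb,0}\leq n$. We apply \eqref{area},
Lemma~\ref{lem:RK} and the Markov property to $j$ successive blocks of $b$ columns, and find
\[
\P(x_n\geq jb)\leq(1-c)^j .
\]
The same bound holds for $-x_n$. This proves the first estimate for $m=0$.

For general $m$, let $f(w)$ denote the $r$-th power of the horizontal distance between $w$ and
$\pi^n(w)$. For each site $w$, let $g_w$ be the element of $\mathcal G$ that maps $w$ to $u$. Then
\[
\E f(\pi^m(u))=\sum_w\E\big[f(w)\mathbf 1(\pi^m(u)=w)\big]
=\sum_w\E\big[f(u)\mathbf 1(\pi^m(g_wu)=u)\big]=\E f(u).
\]
In the last step we used that $w\mapsto g_wu$ and $\pi^m$ are bijections. This proves the first
estimate in general.

For the second estimate, \eqref{height} gives $y_n+1=\Lambda_u(x_n)-\ell_n(x_n)$. The increments of
every height function are at most $2$ in absolute value, so those of $\ell_n$ are at most $4$. Since
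$\ell_n\geq0$ and $\sum_z\ell_n(z)=n$, we get $\max\ell_n\leq\sqrt{8n}$. Finally, $|x_n|\leq n$, and
Doob's inequality bounds the $L^r$-norm of $\max_{|z|\leq n}|\Lambda_u(z)-y_0|$ by $C_r\sqrt n$.
\end{proof}

\section{The limiting profile}\label{sec:profile}

We first determine the position of the curve at an independent geometric time. Let $\beta$ be the
Brownian motion with generator $\dd^2/\dd h^2$, which is the scaling limit of $Z$. We write $\E_h$
for the expectation when $\beta_0=h$. Define
\begin{align}
\alpha(h)&:=\E_h\exp\Big(-\int_0^{\tau_0}\beta_s\,\dd s\Big),\label{alpha}\\
g(X)&:=\int_0^\infty\alpha(h)\,\E_h\Big[\exp\Big(-\int_0^{|X|}|\beta_s|\,\dd s\Big)\,
\alpha\big(|\beta_{|X|}|\big)\Big]\,\dd h,\label{g}
\end{align}
where $\tau_0$ is the hitting time of zero.

\begin{lemma}\label{lem:airy}
The function $g$ is a probability density, and
\[
g(X)=\kappa^2\sum_{k\geq1}a_k^{-3}\,\ee^{-a_k|X|}.
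\]
\end{lemma}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

\begin{lemma}\label{lem:geom}
Let $\mathsf n$ be independent of the signs, with $\P(\mathsf n=n)=(1-\ee^{-s})\ee^{-sn}$ for $n\geq0$.
As $s\to0$, the law of $s^{2/3}x_{\mathsf n}$ converges to $g(X)\,\dd X$, together with all its moments.
\end{lemma}

\begin{proof}
For $z\geq1$ we have
\[
\P(x_{\mathsf n}=z)=(1-\ee^{-s})\sum_{k\geq0}\E\,\ee^{-sT_{z,k}} .
\]
Fix $X,h>0$, and take $z=\lfloor Xs^{-2/3}\rfloor$ and $k=\lfloor hs^{-1/3}\rfloor$. We rescale the three
walks of Lemma~\ref{lem:RK} by $s^{2/3}$ in time and by $s^{1/3}$ in space. The area under a path up to
its first zero is almost surely continuous at a Brownian path, for locally uniform convergence.
Therefore \eqref{area} and Donsker's theorem show that $\E\,\ee^{-sT_{z,k}}$ converges to the integrand
in \eqref{g}. The two factors $\alpha$ come from $\Delta^+$ and $\Delta^-$. By Fatou's lemma,
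\[
\liminf_{s\to0}\;s^{-2/3}\,\P\big(x_{\mathsf n}=\lfloor Xs^{-2/3}\rfloor\big)\geq g(X).
\]
The same holds for $X<0$. As a function of $X$, the expression after the $\liminf$ is a probability
density, and so is $g$. Hence it converges to $g$ in $L^1(\R)$. The moments converge by \eqref{mom}.
\end{proof}

Next, we pass to fixed times.

\begin{proposition}\label{prop:curve}
There is a unique symmetric probability measure $\fm$ that satisfies \eqref{moments}. As
$n\to\pm\infty$, the law of $\gamma_n/|n|^{2/3}$ converges weakly to $\fm\otimes\delta_0$.
\end{proposition}

\begin{proof}
It suffices to consider $n\to+\infty$, for both parities of the starting site. Fix an integer
$j\geq0$, and set
\[
f_n(T):=\E\big(x_{\lfloor nT\rfloor}/n^{2/3}\big)^j\qquad(T\geq0).
\]
By \eqref{mom} and H\"older's inequality, $|f_n(T)|\leq C(1+T)^{2j/3}$, and on compact sets
\[
|f_n(T)-f_n(T')|\leq C\big(|T-T'|+1/n\big)^{2/3}.
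\]
So every subsequence of $(f_n)$ has a further subsequence that converges locally uniformly to a
continuous function.

If $T$ is exponentially distributed with rate $\sigma$, then $\lfloor nT\rfloor$ is geometric with
parameter $s=\sigma/n$. Lemma~\ref{lem:geom} therefore gives, for every $\sigma>0$,
\[
\lim_{n\to\infty}\sigma\int_0^\infty\ee^{-\sigma T}f_n(T)\,\dd T=\sigma^{-2j/3}\int X^jg(X)\,\dd X .
\]
By the uniqueness of Laplace transforms, the only possible limit of $f_n$ is
\[
T\longmapsto\frac{T^{2j/3}}{\Gamma(1+2j/3)}\int X^jg(X)\,\dd X .
\]
At $T=1$ this vanishes for odd $j$. For even $j$ it equals the right-hand side of \eqref{moments}, by
Lemma~\ref{lem:airy}. These numbers are bounded by $C^{j+1}j!$, so they determine a unique law $\fm$,
and $x_n/n^{2/3}$ converges to it in distribution. The second coordinate tends to zero by \eqref{mom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
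By Lemma~\ref{lem:expansion},
\begin{equation}\label{final}
\sum_u\varrho(t,u)\,\varphi\big(u/t^{2/3}\big)=\sum_n\mathsf p_t(n)\,\E\,\varphi\big(\gamma_n/t^{2/3}\big).
\end{equation}
Suppose first that $\varphi$ is bounded. If $n=n(t)$ satisfies $n/t\to\lambda$, then
\[
\E\,\varphi\big(\gamma_n/t^{2/3}\big)\longrightarrow\int\fm(\dd X)\,\varphi\big(|\lambda|^{2/3}X,\,0\big).
\]
For $\lambda\neq0$ this is Proposition~\ref{prop:curve}, and for $\lambda=0$ it follows from
\eqref{mom}. Combining this with the weak convergence in Proposition~\ref{prop:along}, we obtain
\eqref{main}.

For $\varphi(u)=|u|^r$ with $r\geq1$, the expression \eqref{final} is bounded uniformly in $t$, by
\eqref{mom} and \eqref{expmom}. Uniform integrability then extends \eqref{main} to all continuous
$\varphi$ of polynomial growth.
\end{proof}

\section{Delocalization: proof of Theorem~\ref{thm:ac}}\label{sec:ac}

We fix a configuration of signs for which $\pi$ has a single orbit, and work on
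$\ell^2(\Z)\otimes\C^N$. Let $P$ be the projection onto the site $0$, and put $P^\perp:=1-P$. Let $\mu$
be the $N\times N$ matrix-valued spectral measure of $U$ at this site.

Decomposing a path according to its returns to $0$ gives, for $|z|<1$,
\[
P(1-zU)^{-1}P=\big(1-C(z)\big)^{-1},\qquad C(z):=\sum_{k\geq1}z^k\,PU(P^\perp U)^{k-1}P,
\]
as operators on $\C^N$. Consequently
\begin{equation}\label{herglotz}
\re\Big[P\,\frac{1+zU}{1-zU}\,P\Big]=\Phi\big(C(z)\big),
\end{equation}
where
\[
\Phi(C):=\re\big[(1+C)(1-C)^{-1}\big]=(1-C^*)^{-1}(1-C^*C)(1-C)^{-1}.
\]
The left-hand side of \eqref{herglotz} is nonnegative, so $\|C(z)\|\leq1$.

We have $PU=A_0PS$, while $P^\perp U$ does not involve $A_0$. Hence $C(z)=A_0R(z)$, where $R(z)$ is a
contraction that does not depend on $A_0$. A path that leaves $0$ in one of the $p$ forward channels
stays to the right of $0$ until its first return, and so it returns in one of the $q$ backward
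channels. A path that leaves in a backward channel returns in a forward channel. With respect to the
decomposition $\C^p\oplus\C^q$, this means that
\begin{equation}\label{rank}
R(z)=\begin{pmatrix}0&R_-(z)\\R_+(z)&0\end{pmatrix},\qquad\text{and so}\qquad
\operatorname{rank}R(z)\leq2q<N .
\end{equation}

\begin{proof}[Proof of part 1]
The bounded analytic function $R$ has radial limits $R(\ee^{\ii\omega})$ for almost every $\omega$, and
they satisfy \eqref{rank}. The bounded analytic function $\det(1-C(z))$ equals $1$ at $z=0$, so its
radial limits are nonzero almost everywhere. The left-hand side of \eqref{herglotz} is the Poisson
integral of $\mu$ at $\bar z$. By Fatou's theorem, the density of the absolutely continuous part
$\mu_{\mathrm{ac}}$ at $\ee^{-\ii\omega}$, with respect to $\dd\omega/2\pi$, is
\begin{equation}\label{density}
\Phi\big(A_0R(\ee^{\ii\omega})\big)
\end{equation}
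for almost every $\omega$. The matrix $1-C^*C$ is the identity on the kernel of $C$, and this kernel
has dimension at least $N-2q=p-q$. So \eqref{density} has rank at least $p-q$ almost everywhere. This
proves the first part.
\end{proof}

For the second part we need the following averaging lemma.

\begin{lemma}\label{lem:avg}
Let $R$ be an $N\times N$ contraction that is not unitary, and let $A_0$ be Haar distributed. Then
$\E\,\Phi(A_0R)=1$.
\end{lemma}

\begin{proof}
We first show that $A_0R$ almost surely has spectral radius less than one. Write $R=O|R|$ with $O$
unitary. The subspace $L:=\ker(1-R^*R)$ is a proper subspace of $\C^N$, and $R=O$ on $L$. An
eigenvector of $A_0R$ whose eigenvalue has modulus one must lie in $L$. It is then an eigenvector of
$A_0O$. But $A_0O$ is Haar distributed, so its eigenvalues are almost surely simple and its
eigenvectors are uniformly distributed on the sphere. Almost surely none of them lies in $L$.

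If $C$ has spectral radius less than one, then $\zeta\mapsto(1+\zeta C)(1-\zeta C)^{-1}$ is analytic in
a neighbourhood of the closed unit disc. The average of $\Phi(\ee^{\ii\phi}C)$ over $\phi$ is therefore
the identity. Since $\ee^{\ii\phi}A_0$ has the same law as $A_0$, and $\Phi(A_0R)\geq0$, the claim
follows from Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of part 2]
Condition on all scatterers other than $A_0$. By \eqref{rank}, the matrix $R(\ee^{\ii\omega})$ is not
unitary. Hence \eqref{density} and Lemma~\ref{lem:avg} give
\[
\E\,\mu_{\mathrm{ac}}(\mathbb S^1)=\int_0^{2\pi}\frac{\dd\omega}{2\pi}\,
\E\,\Phi\big(A_0R(\ee^{\ii\omega})\big)=1=\mu(\mathbb S^1).
\]
So the singular part of $\mu$ vanishes almost surely. The same argument applies at each of the
countably many sites, and $U$ has purely absolutely continuous spectrum.

Finally, $H$ is the image of $U$ under the map $\ee^{\ii\omega}\mapsto2\cos\omega$. The preimage of a null
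set under this map is a null set, so $H$ has purely absolutely continuous spectrum too. By the first
part, its spectrum is $[-2,2]$.
\end{proof}

\section{Penetrable walls}\label{sec:leaks}

The results above are stable under any change in the law of the scatterers, in the sense that
Theorem~\ref{thm:dyn} and the first part of Theorem~\ref{thm:ac} always hold. They do use that no
matrix element crosses a wall. Here we state what survives without this property.

Let $B$ be a bounded Hermitian band matrix on $\ell^2(\Z^2)\otimes\C^N$, normalized so that
$\|B\|\leq1$. For instance, $B$ may have independent entries of fixed modulus and uniform phase, as in
\cite{EK}. Let $\varrho_\varepsilon$ be the transition probability of $H+\varepsilon B$. Duhamel's formula
gives
\[
\sum_u|\varrho_\varepsilon(t,u)-\varrho(t,u)|\leq\varepsilon t .
\]
So for bounded $\varphi$, the limit \eqref{main} also holds for $H+\varepsilon B$ as $t\to\infty$ and
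$\varepsilon t\to0$.

We do not expect it to hold for fixed $\varepsilon>0$. The future and the past of the curve touch each
other on every scale, and a leak at such a contact closes a loop. This suggests that the perturbed
model eventually returns to the behaviour predicted by the scaling theory, but we have no proof.

A proof of localization without time reversal symmetry, or even of a diffusive upper bound, will
have to exclude the mechanism of this paper. Theorems~\ref{thm:dyn} and~\ref{thm:ac} show that
finite-range dependence, uniform phases and the absence of drift are not enough to do so.

\appendix
\section{Proof of Lemma~\ref{lem:airy}}\label{app}

The function $\Ai(h)/\Ai(0)$ is bounded on $[0,\infty)$, equals $1$ at zero, and solves $f''=hf$.
Optional stopping in \eqref{alpha} therefore gives
\[
\alpha(h)=\frac{\Ai(h)}{\Ai(0)},\qquad\alpha'(0)=-\kappa .
\]
Let $\mathcal A:=-\dd^2/\dd h^2+h$ on $L^2(0,\infty)$, with the Neumann condition at zero. By the
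Feynman--Kac formula for reflected Brownian motion,
\[
g(X)=\big\langle\alpha,\ee^{-|X|\mathcal A}\alpha\big\rangle .
\]
Differentiating $\alpha''=h\alpha$ shows that $\mathcal A(-\alpha')=\alpha$. The function $-\alpha'$
satisfies the Neumann condition, because $\alpha''(0)=0$. Hence
\[
\int g(X)\,\dd X=2\langle\alpha,\mathcal A^{-1}\alpha\rangle=-2\int_0^\infty\alpha\alpha'\,\dd h=1 .
\]

The operator $\mathcal A$ has compact resolvent. Its eigenvalues are the $a_k$, with eigenfunctions
$\psi_k(h):=\Ai(h-a_k)$. Since $x\Ai(x)^2-\Ai'(x)^2$ is a primitive of $\Ai(x)^2$, we have
\[
\|\psi_k\|^2=a_k\,\psi_k(0)^2 .
\]
Two integrations by parts give
\[
a_k\langle\alpha,\psi_k\rangle=\langle\alpha,\mathcal A\psi_k\rangle=-\alpha'(0)\psi_k(0)=\kappa\,\psi_k(0).
\]
Thus $\langle\alpha,\psi_k\rangle^2/\|\psi_k\|^2=\kappa^2a_k^{-3}$, and the eigenfunction expansion of
$\ee^{-|X|\mathcal A}$ yields the stated formula for $g$. \qed

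\begin{thebibliography}{99}

\bibitem{AALR} Abrahams, E., Anderson, P.W., Licciardello, D.C., Ramakrishnan, T.V.:
{\it Scaling theory of localization: absence of quantum diffusion in two dimensions.}
Phys.\ Rev.\ Lett.\ {\bf 42}, 673--676 (1979).

\bibitem{ABJ1} Asch, J., Bourget, O., Joye, A.:
{\it Dynamical localization of the Chalker--Coddington model far from transition.}
J.\ Stat.\ Phys.\ {\bf 147} (2012).

\bibitem{ABJ2} Asch, J., Bourget, O., Joye, A.:
{\it On stable quantum currents.} J.\ Math.\ Phys.\ {\bf 61} (2020).

\bibitem{BP} Bou-Rabee, A., Peres, Y.:
{\it The randomly oriented Manhattan lattice in 2D is transient.} Preprint arXiv:2609.07621.

\bibitem{CC} Chalker, J.T., Coddington, P.D.:
{\it Percolation, quantum tunnelling and the integer Hall effect.} J.\ Phys.\ C {\bf 21}, 2665--2679 (1988).

\bibitem{Dr} Drogin, R.:
{\it Localization of one-dimensional random band matrices.} Preprint (2025).

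\bibitem{DYYY2} Dubova, S., Yang, K., Yau, H.-T., Yin, J.:
{\it Delocalization of two-dimensional random band matrices.} Preprint (2025).

\bibitem{DYYY3} Dubova, S., Yang, F., Yau, H.-T., Yin, J.:
{\it Delocalization of non-mean-field random matrices in dimensions $d\geq3$.} Preprint (2025).

\bibitem{DT} Dumaz, L., T\'oth, B.:
{\it Marginal densities of the ``true'' self-repelling motion.}
Stochastic Process.\ Appl.\ {\bf 123}, 1454--1471 (2013).

\bibitem{EK} Erd\H{o}s, L., Knowles, A.:
{\it Quantum diffusion and eigenfunction delocalization in a random band matrix model.}
Commun.\ Math.\ Phys.\ {\bf 303}, 509--554 (2011).

\bibitem{ER} Erd\H{o}s, L., Riabov, V.:
{\it The zigzag strategy for random band matrices.} Preprint (2025).

\bibitem{GNVW} Gross, D., Nesme, V., Vogts, H., Werner, R.F.:
{\it Index theory of one dimensional quantum walks and cellular automata.}
Commun.\ Math.\ Phys.\ {\bf 310}, 419--454 (2012).

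\bibitem{Jo} Joye, A.:
{\it Dynamical localization for $d$-dimensional random quantum walks.}
Quantum Inf.\ Process.\ {\bf 11}, 1251--1269 (2012).

\bibitem{Ki} Kitaev, A.:
{\it Anyons in an exactly solved model and beyond.} Ann.\ Phys.\ {\bf 321}, 2--111 (2006).

\bibitem{LY} Lai, X., Yang, F.:
{\it Localization lengths for two-dimensional random band matrices: exponential lower bounds.}
Preprint arXiv:2609.24426.

\bibitem{NR} Newman, C.M., Ravishankar, K.:
{\it Convergence of the T\'oth lattice filling curve to the T\'oth--Werner plane filling curve.}
ALEA {\bf 1}, 333--345 (2006).

\bibitem{O1} OpenAI:
{\it Absolutely continuous spectrum for weak-disorder Anderson models in dimensions at least three.}
Preprint, github.com/openai/math (2026).

\bibitem{O2} OpenAI:
{\it Pure-point spectrum for the two-dimensional Anderson model at every positive disorder.}
Preprint, github.com/openai/math (2026).

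\bibitem{To} T\'oth, B.:
{\it The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems.}
Ann.\ Probab.\ {\bf 23}, 1523--1556 (1995).

\bibitem{TW} T\'oth, B., Werner, W.:
{\it The true self-repelling motion.} Probab.\ Theory Related Fields {\bf 111}, 375--452 (1998).

\bibitem{YY} Yau, H.-T., Yin, J.:
{\it Delocalization of one-dimensional random band matrices.} Preprint arXiv:2501.01718.

\bibitem{Ze} Zerner, M.P.W.:
{\it Infinite light rays and infinite clusters with infinitely many pivots.} Preprint arXiv:2610.12460.

\end{thebibliography}
\end{document}
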